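\documentclass[12pt,british]{article}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}[1]{\lvert #1\rvert}
\renewcommand{\to}{\longrightarrow}

\newtheoremstyle{thmsc}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{thmsc}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{remsc}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{remsc}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{Embeddings of finite groups in $B_n/\Gamma_k(P_n)$\\ via deletion of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\emph{Let $B_n$ be the Artin braid group, and let $\Gamma_k(P_n)$ be the $k$th term of the lower central series of its pure subgroup. Gon\c{c}alves, Guaschi and Ocampo proved that for $k\in\{2,3\}$, a finite group $G$ embeds in $B_{\ord{G}}/\Gamma_k(P_{\ord{G}})$ if and only if $\gcd(\ord{G},k!)=1$. We give a short, elementary proof of both implications that uses neither cohomology nor the module structure of the lower central series quotients of $P_n$. The same argument shows that for all $n$ and all $k\geq 2$, a finite group embeds in $B_n/\Gamma_k(P_n)$ if and only if it embeds in $S_n$ and its order is relatively prime with $k!$.}
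\end{abstract}

\section{Introduction}\label{sec:intro}

For $n\in\N$, we write $B_n$ for the \emph{Artin braid group} on $n$ strings, $\sigma_1,\ldots,\sigma_{n-1}$ for its standard generators, and $\sigma\colon B_n\to S_n$ for the homomorphism that associates to a braid its permutation. The kernel of $\sigma$ is the \emph{pure braid group} $P_n$. The \emph{lower central series} of a group $Q$ is given by $\Gamma_1(Q)=Q$ and $\Gamma_{k+1}(Q)=[\Gamma_k(Q),Q]$, where $[a,b]=aba^{-1}b^{-1}$. For each $k\geq 2$, there is a short exact sequence:
\begin{equation}\label{eq:ses}
1\to P_n/\Gamma_k(P_n)\to B_n/\Gamma_k(P_n)\stackrel{\overline{\sigma}}{\to} S_n\to 1.
\end{equation}

Although $B_n$ is torsion free, these quotients may contain non-trivial finite subgroups. Gon\c{c}alves, Guaschi and Ocampo determined the torsion of $B_n/\Gamma_2(P_n)$ in~\cite{GGO1}, and that of $B_n/\Gamma_3(P_n)$ in~\cite{GGO2}. Marin embedded a family of Frobenius groups in the first of these quotients~\cite{Ma}, and Beck and Marin showed that every subgroup of $S_n$ of odd order lifts to it~\cite[Corollary~13]{BM}. The main results of~\cite{GGO3} are the following analogue of Cayley's theorem, and a refinement for certain semi-direct products.

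\begin{thm}[{\cite[Theorems~2 and~3]{GGO3}}]\label{th:ggo}
Let $k\in\{2,3\}$.
\begin{enumerate}[(a)]
\item A finite group $G$ embeds in $B_{\ord{G}}/\Gamma_k(P_{\ord{G}})$ if and only if $\gcd(\ord{G},k!)=1$.
\item Let $m,n\geq 3$ satisfy $\gcd(mn,k!)=1$, and let a generator of $\Z_m$ act on $\Z_n$ as multiplication by $t$, where $\gcd(t^l-1,n)=1$ for all $1\leq l<m$. Then $\Z_n\rtimes\Z_m$ embeds in $B_n/\Gamma_k(P_n)$.
\end{enumerate}
\end{thm}

In~\cite{GGO3}, the embeddings are obtained by showing that $P_n/\Gamma_2(P_n)$ and $\Gamma_2(P_n)/\Gamma_3(P_n)$ are free $\Z[G]$-modules, so that the relevant second cohomology groups vanish. This relies on bases of these modules, and on formul\ae\ for the action of $S_n$, that were computed in~\cite{GGO1,GGO2}. The necessity of the condition on $\ord{G}$ is also taken from those two papers. If $k=2$, the embeddings may instead be deduced from Shapiro's lemma~\cite{BM}, or from the fact that the cohomology class of~\eqref{eq:ses} is annihilated by $2$ (see~\cite{Na}). For $k=3$, we know of no proof other than that of~\cite{GGO3}.

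Our aim is to prove Theorem~\ref{th:ggo} directly. The argument does not distinguish between the values of $k$, and does not depend on the way in which $G$ permutes the strings, so it gives the following statement.

\begin{thm}\label{th:main}
Let $n\geq 1$ and $k\geq 2$. A finite group $G$ embeds in $B_n/\Gamma_k(P_n)$ if and only if it embeds in $S_n$ and $\gcd(\ord{G},k!)=1$.
\end{thm}

In Section~\ref{sec:prelim}, we recall the operation of deleting strings, and we check that a pure braid whose sub-braids on at most $k$ strings are trivial belongs to $\Gamma_k(P_n)$. Theorem~\ref{th:main} and Theorem~\ref{th:ggo}(a) are proved in Section~\ref{sec:cayley}. To lift $G$, we define a subgroup of $B_n$ by equations on sub-braids, and we solve them by inserting Brunnian braids (Proposition~\ref{prop:lift}). To exclude the primes $p\leq k$, we evaluate one scalar product in the Burau representation modulo $p$ (Proposition~\ref{prop:burau}). In Section~\ref{sec:semidirect}, we deduce Theorem~\ref{th:ggo}(b). Apart from elementary algebra, we only use Artin's decomposition of $P_n$, Magnus' theorem on free groups, and the definition of the Burau matrices.

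Several of the ingredients have antecedents. Lemma~\ref{lem:member}(a) is closely related to Stanford's description of decomposable braids~\cite[Corollary~2.2]{St}, and Lemma~\ref{lem:member}(b) follows from work of Falk and Randell~\cite{FR} and of Kohno~\cite{Ko}. In Proposition~\ref{prop:lift}, the choice of orbit representatives is the device that underlies Shapiro's lemma, and products of braids inserted on subsets of strings are familiar from the James--Hopf operations used in~\cite{BVW}. Proposition~\ref{prop:burau} is contained in~\cite{GGO1,GGO2} for $p\leq 3$. For arbitrary $p$, it may be deduced from Graff's theorem that the homotopy braid groups are torsion free~\cite{Gr}, since the pure homotopy braid group on $p$ strings is nilpotent of class $p-1$. None of these results is assumed below.

\section{Preliminaries}\label{sec:prelim}

Braids and permutations are multiplied from left to right. The letters $S$ and $T$ denote subsets of $\{1,\ldots,n\}$. If $b\in B_n$, let $Sb$ be the image of $S$ under $\sigma(b)$, and let $b_S\in B_{\ord{S}}$ be the \emph{sub-braid} formed by the strings that start in $S$, the groups $B_0$ and $B_1$ being trivial. Following these strings through a product, we see that:
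\begin{equation}\label{eq:delete}
(ab)_S=a_S\,b_{Sa}\quad\text{and}\quad (b^{-1})_{Sb}=(b_S)^{-1}.
\end{equation}
In particular, $x\mapsto x_S$ is a homomorphism from $P_n$ to $P_{\ord{S}}$, and so it maps $\Gamma_k(P_n)$ into $\Gamma_k(P_{\ord{S}})$.

A pure braid is \emph{Brunnian} if all of its proper sub-braids are trivial. If $\beta\in P_{\ord{S}}$ is Brunnian, let $\beta^S\in P_n$ be the braid in which the strings indexed by $S$ form $\beta$ and pass in front of the other strings, which are vertical. Then:
\begin{equation}\label{eq:insert}
(\beta^S)_S=\beta,\quad\text{and}\quad (\beta^S)_T=1\ \text{ if } S\not\subset T,
\end{equation}
because in the second case, the strings of $T\cap S$ form a trivial braid that lies in front of the trivial braid formed by those of $T\setminus S$.

We shall use the following standard fact twice.

\begin{lem}\label{lem:unip}
Let a group $Q$ act on an Abelian group $M$, preserving a chain of subgroups $M=M_0\supset\cdots\supset M_k=0$ and acting trivially on each quotient $M_j/M_{j+1}$. Then $\Gamma_k(Q)$ acts trivially on $M$.
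\end{lem}

\begin{proof}
Set $M_j=0$ for $j>k$. Since $[a,b]-1=\bigl((a-1)(b-1)-(b-1)(a-1)\bigr)a^{-1}b^{-1}$, induction on $l$ shows that $(q-1)M_j\subset M_{j+l}$ for all $q\in\Gamma_l(Q)$.
\end{proof}

By a theorem of Artin (see~\cite[Chapter~1]{Bi}), $P_n=F\rtimes P_{n-1}$, where the projection onto $P_{n-1}$ deletes the last string, $F$ is free on the standard generators $A_{1,n},\ldots,A_{n-1,n}$, and each element of $P_{n-1}$ conjugates $A_{i,n}$ to an $F$-conjugate of itself. Let $I$ be the augmentation ideal of $\Z[F]$, let $\Lambda=\Z[F]/I^k$, and let $\mu\colon F\to\Lambda^{\times}$ be the natural homomorphism. By Magnus' theorem (see~\cite{Fo} and~\cite[Chapter~5]{MKS}), $\Lambda$ is the ring of integer polynomials in the non-commuting variables $X_i=A_{i,n}-1$ modulo the terms of degree at least $k$, and the kernel of $\mu$ is $\Gamma_k(F)$.

\begin{lem}\label{lem:member}
Let $x\in P_n$. Each of the following conditions implies that $x\in\Gamma_k(P_n)$.
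\begin{enumerate}[(a)]
\item $x_S=1$ whenever $\ord{S}\leq k$.
\item $x^m\in\Gamma_k(P_n)$ for some $m\geq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction on $n$, the case $n=1$ being trivial. Write $x=yx'$, where $y\in F$ and $x'\in P_{n-1}$. Either condition passes to $x'$ on deleting the last string, so $x'\in\Gamma_k(P_{n-1})$, and the condition then passes to $y=xx'^{-1}$. It thus suffices to prove that $\mu(y)=1$.

(a) Let $T\subset\{1,\ldots,n-1\}$, where $\ord{T}<k$. The equality $y_{T\cup\{n\}}=1$ says that $y$ becomes trivial on setting $A_{i,n}=1$ for all $i\notin T$. So $\mu(y)-1$ vanishes on setting $X_i=0$ for all $i\notin T$. Every monomial of degree less than $k$ survives one of these substitutions, hence $\mu(y)=1$.

(b) The group $P_n$ acts on $\Lambda$, the factor $F$ by left multiplication and $P_{n-1}$ by conjugation. Both factors act trivially on each $I^j/I^{j+1}$, so $\mu(y)^m=1$ by Lemma~\ref{lem:unip}. If $\mu(y)-1$ were non-zero, with homogeneous part $\xi$ of lowest degree, then that of $\mu(y)^m-1$ would be $m\xi\neq 0$. Hence $\mu(y)=1$.
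\end{proof}

\section{Cayley-type theorems for $B_n/\Gamma_k(P_n)$}\label{sec:cayley}

Each implication of Theorem~\ref{th:main} comes from one proposition. The first takes place in $B_n$ itself, and does not involve the lower central series.

\begin{prop}\label{prop:lift}
Let $G$ be a subgroup of $S_n$ such that $\gcd(\ord{G},k!)=1$. Then there is a subgroup $H$ of $B_n$ such that $\sigma(H)=G$, and $x_S=1$ whenever $x\in H\cap P_n$ and $\ord{S}\leq k$.
\end{prop}

\begin{proof}
Given braids $u_S\in B_{\ord{S}}$ for all $\ord{S}\leq r$, the set:
\begin{equation*}
H_r=\bigl\{\,b\in\sigma^{-1}(G) \bigm| b_S=u_S\,u_{Sb}^{-1}\ \text{ whenever } \ord{S}\leq r\,\bigr\}
\end{equation*}
is a subgroup of $B_n$ by~\eqref{eq:delete}. We shall choose the $u_S$, by induction on $r\leq k$, in such a way that $\sigma(H_r)=G$. We may then take $H=H_k$, since $Sx=S$ if $x$ is pure.

There is nothing to do if $r=1$, so let $2\leq r\leq k$, and suppose that $\sigma(H_{r-1})=G$. Fix a representative of each $G$-orbit of $r$-element subsets. For each $r$-element subset $S$, choose $t_S\in H_{r-1}$ that carries $S$ to the representative of its orbit, and set $u_S=(t_S)_S$.

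Let $b\in H_{r-1}$. We need an element of $H_r$ that has the same permutation as $b$. If $\ord{S}=r$, the braid $c=t_S\,t_{Sb}^{-1}\,b^{-1}\in H_{r-1}$ carries $S$ to itself, and by~\eqref{eq:delete}, its sub-braid $\beta(S)=c_S$ is given by:
\begin{equation}\label{eq:error}
\beta(S)=u_S\,u_{Sb}^{-1}\,(b_S)^{-1}.
\end{equation}
The order of the permutation that $c$ induces on $S$ divides both $\ord{G}$ and $r!$, so $c$ fixes $S$ pointwise. Since $c\in H_{r-1}$, it follows that $c_T=u_Tu_T^{-1}=1$ for every proper subset $T$ of $S$. Thus $\beta(S)$ is Brunnian. Let:
\begin{equation*}
b'=\Bigl(\,\prod_{\ord{S}=r}\beta(S)^S\Bigr)\,b,
\end{equation*}
the product being taken in any order. Then $\sigma(b')=\sigma(b)$. By~\eqref{eq:insert} and~\eqref{eq:error}, we have $b'_T=b_T$ if $\ord{T}<r$, and $b'_S=\beta(S)\,b_S=u_S\,u_{Sb}^{-1}$ if $\ord{S}=r$. Hence $b'\in H_r$.
\end{proof}

\begin{prop}\label{prop:burau}
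Let $p$ be prime, and let $b\in B_p$ be such that $\sigma(b)$ is a $p$-cycle. Then $b^p\notin\Gamma_p(P_p)$.
\end{prop}

\begin{proof}
Let $R=\mathbb F_p[t]/(t^p-1)$, and let $J=(t-1)R$, so that $J^p=0$. The unreduced Burau representation $\psi\colon B_p\to\operatorname{GL}_p(R)$ sends $\sigma_i$ to the identity matrix with the block $\left(\begin{smallmatrix}1-t&t\\1&0\end{smallmatrix}\right)$ substituted in rows and columns $i$ and $i+1$. These matrices fix the column vector $v=(1,\ldots,1)^{\top}$ and the row vector $w=(1,t,\ldots,t^{p-1})$. Modulo $J$, the representation $\psi$ is the permutation representation, so $\psi(\Gamma_p(P_p))$ is trivial by Lemma~\ref{lem:unip}, applied to the submodules $J^jR^p$.

Suppose that $b^p\in\Gamma_p(P_p)$. Then $C=\psi(b)$ satisfies $C^p=1$. If $e=(1,0,\ldots,0)^{\top}$, the vectors $e,Ce,\ldots,C^{p-1}e$ reduce modulo the nilpotent ideal $J$ to the standard basis, in some order. So they form a basis of $R^p$, which $C$ permutes cyclically. Since $Cv=v$, we have $v=\lambda\sum_{i=0}^{p-1}C^ie$ for some $\lambda\in R$, and since $wC=w$, we obtain:
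\begin{equation*}
1+t+\cdots+t^{p-1}=wv=\lambda\sum_{i=0}^{p-1}wC^ie=p\lambda=0,
\end{equation*}
which is false in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $G$ is a subgroup of $S_n$ and that $\gcd(\ord{G},k!)=1$, and let $H$ be as in Proposition~\ref{prop:lift}. By Lemma~\ref{lem:member}(a), $H\cap P_n\subset\Gamma_k(P_n)$, so $\overline{\sigma}$ maps the image of $H$ in $B_n/\Gamma_k(P_n)$ isomorphically onto $G$.

Conversely, let $G$ be a finite subgroup of $B_n/\Gamma_k(P_n)$. By Lemma~\ref{lem:member}(b), $\overline{\sigma}$ embeds $G$ in $S_n$. If a prime $p\leq k$ divides $\ord{G}$, then Cauchy's theorem provides $b\in B_n$ such that $\sigma(b)$ is of order $p$ and $b^p\in\Gamma_k(P_n)$. Let $S$ be the support of a $p$-cycle of $\sigma(b)$. Then $(b_S)^p=(b^p)_S\in\Gamma_k(P_p)\subset\Gamma_p(P_p)$, which contradicts Proposition~\ref{prop:burau}.
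\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ggo}(a)]
By Cayley's theorem, $G$ embeds in $S_{\ord{G}}$. Now apply Theorem~\ref{th:main} with $n=\ord{G}$.
\end{proof}

\begin{rem}
For Theorem~\ref{th:ggo}, the induction in Proposition~\ref{prop:lift} has at most two steps, one for pairs of strings and one for triples, and Proposition~\ref{prop:burau} is only needed for $p\in\{2,3\}$. The required case of Magnus' theorem is also immediate. Indeed, modulo $\Gamma_3(F)$, any $y\in F$ may be written as $\prod_i A_{i,n}^{a_i}\prod_{i<j}[A_{i,n},A_{j,n}]^{a_{i,j}}$. The integer $a_i$ is the coefficient of $X_i$ in $\mu(y)$, and if $k=3$ and all of the $a_i$ vanish, then $a_{i,j}$ is the coefficient of $X_iX_j$.
\end{rem}

\section{Embeddings of semi-direct products in $B_n/\Gamma_k(P_n)$}\label{sec:semidirect}

As in~\cite{Ma,GGO3}, we let a semi-direct product act on its normal factor by affine transformations. In view of Theorem~\ref{th:main}, there is no need to examine the fixed points of this action.

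\begin{cor}\label{cor:semi}
Let $k\geq 2$, and let $G=A\rtimes_{\theta}K$ be a finite group for which $\theta\colon K\to\operatorname{Aut}(A)$ is injective. Then $G$ embeds in $B_{\ord{A}}/\Gamma_k(P_{\ord{A}})$ if and only if $\gcd(\ord{G},k!)=1$.
\end{cor}

\begin{proof}
The group $G$ acts on the set $A$ by $(a,h)\cdot z=a\,\theta(h)(z)$. If $(a,h)$ acts trivially, then taking $z=1$ gives $a=1$, and so $h=1$. Thus $G$ embeds in $S_{\ord{A}}$, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ggo}(b)]
The hypothesis implies that $t^l\not\equiv 1 \bmod n$ for all $1\leq l<m$. So the action of $\Z_m$ on $\Z_n$ is injective, and the result follows from Corollary~\ref{cor:semi}.
\end{proof}

\begin{rems}\mbox{}
\begin{enumerate}[(a)]
\item Corollary~\ref{cor:semi} contains~\cite[Corollary~4]{GGO3}, and answers the question asked at the end of that paper. Taking $A=\Z_9$ or $\Z_3\oplus\Z_3$ and $K=\Z_3$, it also shows that the two non-Abelian groups of order $27$ embed in $B_9/\Gamma_2(P_9)$. Explicit braids for these two groups are computed in~\cite{GGO3}.
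\item Let $m(G)$ (resp.\ $\ell_k(G)$) be the least $n$ for which $G$ embeds in $S_n$ (resp.\ in $B_n/\Gamma_k(P_n)$). By Theorem~\ref{th:main}, $\ell_k(G)$ exists precisely when $\gcd(\ord{G},k!)=1$, in which case it is equal to $m(G)$. For $k=2$, this is due to Beck and Marin~\cite{BM}, and for $k=3$, the equality was left open in~\cite{GGO3}.
\end{enumerate}
\end{rems}

\end{document}
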